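# Safe Learning Control of Constrained Linear Systems with Optimal Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a predictive controller that learns the matrices of a linear system while respecting hard state and input constraints. Past transitions define an ambiguity set of models, and the controller solves a worst-case dynamic program over this set, with a small reward for informative inputs. With high probability, no constraint is ever violated. In any dimension, the expected regret over $T$ steps is $O(\sqrt T\log T)$ against the best safe linear controller, which improves the known $\tilde O(T^{2/3})$ bound. For every fixed system, the same rate holds against the best of all safe causal controllers. Finally, we show that the latter rate is optimal up to a logarithm but is not uniform over systems: the minimax rate is $T^{2/3}$.

## I. Introduction

### A. Background, motivation and related work

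Most controlled systems have limits on their states and inputs, and their models are rarely known exactly. A learning controller must then collect informative data without crossing these limits. Its performance is commonly measured by *regret*, the cost it pays in excess of a controller that knows the model.

Without constraints, the optimal regret for the linear quadratic regulator (LQR) is of order $\sqrt T$ [2], [3]. Constraints change the trade-off. A model error of size $\varepsilon$ calls for a safety margin of the same size, and this margin costs order $\varepsilon$ per step. Identifying the entire model to this accuracy costs order $\varepsilon^{-2}$. Balancing the two terms gives $T^{2/3}$.

Dean et al. [4] showed how to excite a constrained linear system safely. Li et al. [5] obtained $\tilde O(T^{2/3})$ regret against the best safe linear controller, under hard constraints and bounded disturbances. Hutchinson et al. [6] reached $\tilde O(\sqrt T)$ with chance constraints in place of hard constraints.

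Linear controllers are a weak benchmark, however, because optimal constrained controllers are generally nonlinear. Schiffer and Janson therefore studied nonlinear benchmarks for scalar systems. They constrain the conditional mean of the next state, which permits unbounded noise. They obtain $\tilde O(\sqrt T)$ regret against truncated linear controllers [8]. For other sufficiently regular benchmarks, they obtain $\tilde O(\sqrt T)$ when the noise has large support and $\tilde O(T^{2/3})$ otherwise [7].

To our knowledge, two questions have remained open. Is $\sqrt T$ regret attainable under hard constraints in more than one dimension? If so, is it attainable against the optimal constrained controller?

We answer both using the approach that Schuurmans and Patrinos [1] developed for Markov jump systems with unknown switching probabilities. They summarize the data by a *learner state*, map it to an *ambiguity set* with a prescribed confidence level, and solve a Bellman recursion for the worst case in that set. The resulting value bounds the true cost whenever the set contains the truth, and summable confidence levels account for the remaining events. In [1] the dynamics of each mode are known, the inputs do not affect what is learned, and regret is not considered.

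Our proof draws on three further ideas. Subtracting an inverse Gram matrix from the stage cost is a form of optimism used for unconstrained LQR [2], [9]. Mixing a benchmark with a strictly safe action, and paying for the mixture by optimism, comes from constrained bandits [10]. The tubes in our analysis resemble those of homothetic tube model predictive control (MPC) [11].

### B. Contributions

Our results are the following. (i) We bound the regret against any safe policy in terms of its *crest factor*, the largest ratio of peak to root-mean-square value among linear functions of its state and input. Linear controllers have bounded crest factor, which gives $O(\sqrt T\log T)$ regret against them. (ii) We prove the same rate against the optimal safe causal controller for every fixed system, without any regularity assumption on that controller. We also prove a uniform $O(T^{2/3}\log T)$ bound. (iii) We give lower bounds that match both rates in (ii), and the dependence on the crest factor, up to a logarithm.

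The bounds concern expected cost, and we make no claim of polynomial running time. We assume that the disturbance law is known. For quadratic costs and linear benchmarks, its covariance and a bounding set suffice.

### C. Notation

We write $|\cdot|$ for the Euclidean norm and $\mathbb B$ for its closed unit ball. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We set $\|z\|_M^2=z^\top Mz$ and $[a]_+=\max\{a,0\}$. Sums of sets are Minkowski sums, and $\operatorname{dom}U$ is the set on which $U$ is finite.

## II. Problem statement and structural assumptions

Consider the system
$$x_{t+1}=Ax_t+Bu_t+w_t=\theta^\star z_t+w_t,\qquad x_0=0, \tag{1}$$
where $z_t=(x_t,u_t)\in\mathbb R^{n+m}$ and $\theta^\star=[A\ \ B]$ is unknown. The stage cost is $\ell(z_t)$, and the constraint is $z_t\in\mathcal Z$ for $0\le t<T$. The set $\mathcal Z\subseteq R\mathbb B$ is compact and convex. Both $\ell$ and $\mathcal Z$ are known.

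**Assumption II.1 (Disturbances).** The $w_t$ are independent with a known law $\nu$, which has mean zero and covariance at least $\sigma^2I\succ0$. They take values in a known compact convex set $\mathcal W$.

Safety at the first steps requires some prior knowledge. As is customary, we assume that a strictly safe linear feedback $K_0$ is available. Taking $u-K_0x$ as the input variable, we may suppose that $K_0=0$.

**Assumption II.2 (Safe backup).** There are known constants $\kappa\ge1$, $\rho\in(0,1)$ and $\gamma>0$ such that $\|A^j\|\le\kappa\rho^j$ for all $j$ and $\|B\|\le\kappa$. Moreover, some set $\Omega\ni0$, which need not be known, satisfies
$$\Omega\times\gamma\mathbb B\subseteq\mathcal Z,\qquad A\Omega+\mathcal W+\gamma\mathbb B\subseteq\Omega. \tag{2}$$

**Remark II.3.** Condition (2) holds whenever the stabilizing backup satisfies the constraints with a margin $\epsilon_0>0$ for all disturbances in $\mathcal W$. Take $\gamma=(1-\rho)\epsilon_0/(2\kappa)$, and let $\Omega$ be the sum of the backup's reachable set and $\{e:\sup_j\rho^{-j}|A^je|\le\epsilon_0/2\}$.

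Set $R_1=3\kappa^2R/(1-\rho)$, and let $L$ be the least positive integer with $\kappa\rho^LR_1\le\gamma$. By (2), we have $\gamma\le R$ and $\mathcal W\subseteq\Omega\subseteq R\mathbb B$.

**Assumption II.4 (Cost regularity).** On $2R_1\mathbb B$, the function $\ell$ is $\Lambda$-Lipschitz and $|\ell|\le\Lambda$.

This covers every quadratic cost.

A *learning controller* chooses $u_t$ from the states observed so far and its own random seed. It is *$\delta$-safe* if
$$\mathbb P[z_t\in\mathcal Z\text{ for all }t<T]\ge1-\delta.$$
We compare it with policies that know $\theta^\star$ and may even choose their initial state.

**Definition II.5 (Safe policy).** A *policy* $\pi$ specifies $x_0^\pi$ as a Borel function of a random seed independent of the disturbances. It specifies $u_t^\pi$ as a Borel function of that seed and $w_0,\dots,w_{t-1}$. Let $z_t^\pi$ be the resulting trajectory under the dynamics (1). Let $\mathcal R_\pi$ be the set of its values over all $t<T$, all seeds and all disturbances in $\mathcal W$. The policy is *safe* if $\mathcal R_\pi\subseteq\mathcal Z$.

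The cost of $\pi$ and the regret against it are
$$J_T(\pi)=\sum_{t<T}\mathbb E\,\ell(z_t^\pi),\qquad \operatorname{Reg}_T(\pi)=\sum_{t<T}\mathbb E\,\ell(z_t)-J_T(\pi).$$

**Definition II.6 (Crest factor).** Let $\Sigma_\pi=T^{-1}\sum_{t<T}\mathbb E[z_t^\pi z_t^{\pi\top}]$. The crest factor of $\pi$ is
$$\Gamma_\pi=\inf\{\Gamma\ge1:\ zz^\top\preceq\Gamma^2\Sigma_\pi\text{ for all }z\in\mathcal R_\pi\}.$$

Safety depends on every point that a policy can reach, whereas information comes from the points that it usually visits. The crest factor compares the two. It can be small even when $\Sigma_\pi$ is singular, so no persistence of excitation is being assumed.

Section III constructs the ambiguity sets and Section IV defines the controller. Section V gives the upper bounds and Section VI the lower bounds. The longer proofs are in the Appendix.

## III. Data-driven ambiguity sets

### A. Learning system

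The learner state is $s=(V,Y)$. It starts at $(I,0)$ and is updated after each transition by
$$V\leftarrow V+z_tz_t^\top,\qquad Y\leftarrow Y+x_{t+1}z_t^\top.$$
We write $s_t$ for its value after $t$ transitions.

**Definition III.1 (Ambiguity set).** For a confidence level $\beta\in(0,1)$, let
$$\mathcal A_\beta(s)=\{\theta:\|(\theta-YV^{-1})V^{1/2}\|_F\le r_\beta(V)\},$$
$$r_\beta(V)=\sqrt n\left(R\sqrt{\log\det V+2\log(n/\beta)}+2\kappa\right).$$

**Proposition III.2 (Coverage).** Under any learning controller, $\mathbb P[\theta^\star\in\mathcal A_\beta(s_t)]\ge1-\beta$ for every $t$.

*Proof.* We use [12, Thm. 2]. It concerns scalar linear regression with predictable regressors, conditionally $R$-sub-Gaussian noise and a parameter of norm at most $S$. With probability at least $1-\beta'$, the error of the ridge estimate with unit regularization has $V$-norm at most
$$R\sqrt{\log\det V+2\log(1/\beta')}+S.$$
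Apply this to each row of (1) with $S=2\kappa$ and $\beta'=\beta/n$, and take a union bound. ∎

### B. Initial excitation

The *probing policy* starts at $x_0=0$ and draws its inputs independently and uniformly from $\{\pm\gamma/(\kappa\sqrt m)\}^m$. By (2), it keeps the state in $\Omega$ and is safe. Put $c_0=\frac14\min\{\sigma^2,\gamma^2/(\kappa^2m)\}$.

**Lemma III.3 (Excitation).** Under the probing policy, for $N\ge2$,
$$\sum_{t<N}\mathbb E[z_tz_t^\top]\succeq2c_0NI,\qquad \mathbb P\Big[\sum_{t<N}z_tz_t^\top\not\succeq c_0NI\Big]\le\frac{R^4}{c_0^2N}.$$

*Proof.* For $t\ge1$, the independent centered variables $w_{t-1}$ and $u_t$ give
$$M_t:=\mathbb E[z_tz_t^\top\mid z_0,\dots,z_{t-1}]\succeq4c_0I.$$
Hence $\sum_{t=1}^{N-1}M_t\succeq2c_0NI$. Orthogonality of martingale differences gives $\mathbb E\|\sum_{t=1}^{N-1}(z_tz_t^\top-M_t)\|_F^2\le NR^4$. Chebyshev's inequality completes the proof. ∎

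## IV. Learning model predictive control

### A. The robust optimal control problem

Fix a prediction horizon $N$ with $L<N\le T$. In place of a terminal set, we require the last $L$ inputs to be zero. Thus $\mathcal Z_j=\mathcal Z$ for $j<N-L$, and $\mathcal Z_j=\mathcal Z\cap\{u=0\}$ otherwise.

**Definition IV.1 (Robust OCP).** Given a nonempty compact set $\mathcal A$ of models and a continuous stage cost $c$, set $U_N\equiv0$. For $j=N-1,\dots,0$, define
$$\mathcal F_j=\{z\in\mathcal Z_j:\ \theta z+\mathcal W\subseteq\operatorname{dom}U_{j+1}\text{ for all }\theta\in\mathcal A\},$$
$$U_j(x)=\inf_{u:\,z=(x,u)\in\mathcal F_j}\Big\{c(z)+\sup_{\theta\in\mathcal A}\mathbb E_{w\sim\nu}\,U_{j+1}(\theta z+w)\Big\}, \tag{3}$$
with $\inf\emptyset=\infty$.

### B. The control scheme

Fix $\delta\in(0,\frac12]$ and a constant $\eta\in(0,1]$. Divide the horizon into $K=\lfloor T/N\rfloor$ blocks of length $N$, numbered from zero.

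1. In block $0$, apply the probing policy.
2. At the start of block $k\ge1$, read the learner state $s_{kN}=(V_k,Y_k)$. Solve (3) with
$$\mathcal A=\mathcal A_k:=\mathcal A_{\delta/K}(s_{kN}),\qquad c(z)=c_k(z):=\ell(z)-\eta N\|z\|^2_{V_k^{-1}}. \tag{4}$$
3. At step $j$ of the block, apply a minimizer in (3) at the current state. If that state lies outside $\operatorname{dom}U_j$, apply $u=0$ for the rest of the block.
4. After the last block, apply $u=0$.

**Remark IV.2 (Convexity).** Suppose that $\ell(z)=z^\top Qz$ with $Q\succ0$, and take $\eta\le c_0\lambda_{\min}(Q)$. Whenever $V_k\succeq c_0NI$, the cost $c_k$ is a convex quadratic. Every minimization in (3) is then convex.

## V. Theoretical analysis

Assumptions II.1, II.2 and II.4 hold throughout this section. The letter $C$ denotes constants that depend only on $n,m,R,\sigma,\kappa,\rho,\gamma,\Lambda$ and $\eta$.

### A. Dynamic programming

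We first check that the robust value bounds the true cost. This is the counterpart of the performance guarantee in [1].

**Lemma V.1 (Performance certificate).** The recursion (3) admits Borel minimizers. Suppose that $\theta^\star\in\mathcal A$, and apply these minimizers to (1) from $x\in\operatorname{dom}U_0$. Then $z_j\in\mathcal Z_j$ for all $j<N$ and all disturbances in $\mathcal W$, and
$$\mathbb E\sum_{j<N}c(z_j)\le U_0(x).$$

*Proof.* Suppose that $U_{j+1}$ has a closed domain, on which it is bounded and lower semicontinuous. Then $\mathcal F_j$ is compact. The objective in (3) is bounded on $\mathcal F_j$, and it is lower semicontinuous by Fatou's lemma. Hence $U_j$ has the same properties as $U_{j+1}$, and a Borel minimizer exists [13, Prop. 7.33].

If $\theta^\star\in\mathcal A$ and $x_j\in\operatorname{dom}U_j$, then $x_{j+1}\in\operatorname{dom}U_{j+1}$ and
$$c(z_j)+\mathbb E[U_{j+1}(x_{j+1})\mid x_j]\le U_j(x_j).$$
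Take expectations and sum over $j$. ∎

The main step is an upper bound on the robust value. It shows that model errors cost something only at the points that the benchmark can reach.

**Lemma V.2 (Price of robustness).** Let $c$ be $\Lambda_c$-Lipschitz on $\mathcal Z$. Suppose that
$$D(z):=\max_{\theta\in\mathcal A}|(\theta-\theta^\star)z|\le\gamma/8\qquad\text{for all }z\in\mathcal Z.$$
Let $\pi$ be safe and put $D_\pi=\sup_{\mathcal R_\pi}D$. Then, for every $x\in\Omega$ and $0\le t_0\le T-N$,
$$U_0(x)\le\sum_{t=t_0}^{t_0+N-1}\mathbb E\,c(z_t^\pi)+2R\Lambda_c\Big(\frac{8ND_\pi}{\gamma}+\frac{12R}{\gamma}+L\Big).$$
In particular, $\Omega\subseteq\operatorname{dom}U_0$.

*Proof.* See Appendix A. ∎

### B. Constraint satisfaction

**Proposition V.3 (Safety).** On every sample path, $|u_t|\le R$, $|x_t|\le R_1$, and each block starts and ends in $\Omega$. If $\theta^\star\in\mathcal A_k$, the constraints hold throughout block $k$ for all disturbances in $\mathcal W$. Consequently, the controller is $\delta$-safe.

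*Proof.* Each input is zero, a probing input, or part of a point of $\mathcal Z$. Thus $|u_t|\le R$, and
$$|x_t|\le\frac{\kappa(\kappa R+R)}{1-\rho}\le R_1.$$
Block $0$ is safe and ends in $\Omega$. Every later block ends with $L$ zero inputs. Its final state is therefore $A^Lx+y$, where $|x|\le R_1$ and $y$ is reached from $0$ in $L$ steps of zero input. We have $y\in A\Omega+\mathcal W$ and $|A^Lx|\le\gamma$, so the final state lies in $\Omega$.

Now let $\theta^\star\in\mathcal A_k$. If block $k$ starts in $\operatorname{dom}U_0$, Lemma V.1 applies. Otherwise all its inputs are zero, which is safe by (2). The steps after the last block are safe for the same reason. Finally, Proposition III.2 and a union bound give $\theta^\star\in\bigcap_k\mathcal A_k$ with probability at least $1-\delta$. ∎

### C. Regret

**Theorem V.4 (Regret bound).** For every safe policy $\pi$,
$$\operatorname{Reg}_T(\pi)\le C\Big(N+\frac{\Gamma_\pi^2T}{N}\Big)\log\frac T\delta .$$

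*Proof.* See Appendix B. ∎

The controller does not depend on $\pi$. Choosing $N=\lceil\sqrt T\rceil$ gives regret $\tilde O(\Gamma_\pi^2\sqrt T)$ against all safe policies simultaneously. If a bound $\Gamma\le\sqrt T$ on the crest factor is given, choosing $N=\lceil\Gamma\sqrt T\rceil$ gives $\tilde O(\Gamma\sqrt T)$. Below, $T$ is taken large enough that $N>L$.

**Corollary V.5 (Linear benchmarks).** With $N=\lceil\sqrt T\rceil$, every safe linear state feedback $\pi$ satisfies
$$\operatorname{Reg}_T(\pi)\le C\sqrt T\log(T/\delta).$$

*Proof.* Write $z^\pi_t=Gx^\pi_t$ for a fixed matrix $G$. Every $z\in\mathcal R_\pi$ satisfies $zz^\top\preceq R^2GG^\top$. Since $\mathbb E[x_t^\pi x_t^{\pi\top}]\succeq\sigma^2I$ for $t\ge1$, we also have $\Sigma_\pi\succeq\frac12\sigma^2GG^\top$. Thus $\Gamma_\pi^2\le2R^2/\sigma^2$. ∎

**Remark V.6 (Moment information suffices).** For quadratic $\ell$, Corollary V.5 needs only $\mathcal W$ and the covariance of $\nu$. Extend the supremum in (3) to all centered laws on $\mathcal W$ with that covariance. Lemma V.1 still holds, because $\nu$ is one of these laws. For linear $\pi$, the function $F_{j+1}$ in Appendix A is a quadratic polynomial in $w$, so it has the same mean under all of them. The proofs are otherwise unchanged.

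### D. Comparison with the optimal controller

Let $J_T^\star$ be the infimum of $J_T(\pi)$ over all policies with $z_t^\pi\in\mathcal Z$ almost surely for $t<T$. Since $\nu$ is known and (2) survives shrinking $\mathcal W$, we now run the controller with
$$\mathcal W=\operatorname{conv}\operatorname{supp}\nu. \tag{5}$$

**Lemma V.7 (Null-set modification).** Assume (5). Let $\pi$ satisfy the constraints almost surely, and put $S_t=\operatorname{conv}\operatorname{supp}z_t^\pi$. Then $\pi$ agrees almost surely with a safe policy $\pi'$ such that $\mathcal R_{\pi'}\subseteq\bigcup_{t<T}S_t$.

*Proof.* Each $S_t$ is a compact convex subset of $\mathcal Z$. Let $X_t$ be its projection on the state coordinates. Independence of $z_t^\pi$ and $w_t$ gives
$$\operatorname{supp}x_{t+1}^\pi=\theta^\star\operatorname{supp}z_t^\pi+\operatorname{supp}\nu.$$
Taking convex hulls yields $X_{t+1}=\theta^\star S_t+\mathcal W$ for $t<T-1$.

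Define $\pi'$ by projecting $x_0^\pi$ on $X_0$, and projecting each $u_t^\pi$ on $\{u:(x_t^{\pi'},u)\in S_t\}$. By induction, these sets are nonempty for every seed and every disturbance sequence in $\mathcal W$. Almost surely, none of the projections changes anything. ∎

**Theorem V.8 (Optimal benchmark).** Assume (5).

(i) With $N=\lceil T^{2/3}\rceil$,
$$\sum_{t<T}\mathbb E\,\ell(z_t)-J_T^\star\le CT^{2/3}\log(T/\delta).$$

(ii) There is a finite $\Gamma_\circ$, depending on $(\theta^\star,\nu,\mathcal Z,\ell)$ but not on $T$, such that with $N=\lceil\sqrt T\rceil$,
$$\sum_{t<T}\mathbb E\,\ell(z_t)-J_T^\star\le C\Gamma_\circ^2\sqrt T\log(T/\delta).$$

*Proof.* See Appendix C. ∎

## VI. A worst-case example

We now show that the difference between the two parts of Theorem V.8 is unavoidable. The example has an actuator that is needed only after a rare, large disturbance. Its unknown gain nevertheless determines how cautious the controller must be at every step.

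With superscripts denoting coordinates, consider
$$x^1_{t+1}=w^1_t,\qquad x^2_{t+1}=x^1_t+u^1_t+w^2_t,\qquad x^3_{t+1}=x^2_t+bu^2_t+w^3_t, \tag{6}$$
where only $b\in[0.9,1]$ is unknown. The cost is $\ell(z)=|u|^2$, and the constraints are
$$|x^1|\le2,\quad|x^2|\le8,\quad|x^3|\le\tfrac92,\quad|u^1|\le2,\quad|u^2|\le1.$$
For a parameter $p\in(0,\frac12]$, the disturbance coordinates are independent and distributed as follows:

- $w^1$ is uniform on $\{\pm1\}$.
- $w^2$ takes each of the values $\pm4$ with probability $p/2$, and each of $\pm1$ with probability $(1-p)/2$.
- $w^3$ has density $f(w)=\cos^2(\pi w/2)$ on $[-1,1]$.

The backup $u^1=-x^1$, $u^2=-x^2/5$ gives a nilpotent closed loop. It satisfies (2) with $\gamma=0.05$ and
$$\Omega=[-1.05,1.05]\times[-4.05,4.05]\times[-4.4,4.4].$$
Our assumptions therefore hold with constants independent of $p$ and $b$.

**Theorem VI.1 (Lower bound).** There are absolute constants $T_0$ and $C_0$ with the following property. Let $T\ge T_0$ and $T^{-1/3}\le p\le\frac12$. For $b=1$, there is a safe policy $\pi$ with $\Gamma_\pi^2\le C_0/p$ such that every learning controller that is $(1/T)$-safe for all $b\in[0.9,1]$ satisfies
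$$\operatorname{Reg}_T(\pi)\ge10^{-5}\sqrt{T/p}\qquad\text{when }b=1.$$

*Proof.* See Appendix D. ∎

For $p=\frac12$, this gives regret of order $\sqrt T$ on one fixed system, matching Theorem V.8(ii). For $p=T^{-1/3}$, it gives order $T^{2/3}$, matching Theorem V.8(i). Intermediate values of $p$ determine the role of the crest factor. For $\delta=1/T$ and $\Gamma^2\ge2C_0$, the minimax regret against safe policies with $\Gamma_\pi\le\Gamma$ is
$$\min\{\Gamma\sqrt T,\ T^{2/3}\},$$
up to constants and one factor of $\log T$.

## VII. Conclusion

Hard constraints are compatible with $\sqrt T$ regret in any dimension, even against the optimal nonlinear controller. The rate is uniform over benchmarks of bounded crest factor, and it becomes $T^{2/3}$ without such a bound. It remains open whether the same guarantees against nonlinear benchmarks hold with an unknown disturbance law, or with polynomial computation.

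## Appendix: Deferred proofs

### A. Proof of Lemma V.2

We construct a tube that starts at $\Omega$, contracts toward the trajectory of $\pi$, and returns to $\Omega$. Put $a=\gamma/(4R)\le\frac14$ and $\underline\lambda=8D_\pi/\gamma\le1$. For $0\le j\le N$, let
$$\lambda_j=\max\{\underline\lambda,\ (1+a)^{-j},\ (1+a)^{-[N-L-j]_+}\}.$$
Then $\lambda_0=1$, and $\lambda_j=1$ for $j\ge N-L$. Consecutive terms differ by a factor of at most $1+a$. Hence
$$|\lambda_{j+1}-\lambda_j|\le a\lambda_{j+1},\qquad\lambda_j\le2\lambda_{j+1},\qquad\sum_{j<N}\lambda_j\le N\underline\lambda+\frac3a+L. \tag{7}$$

Write $\bar z_j=(\bar x_j,\bar u_j)=z^\pi_{t_0+j}$. This is a function of the history $h_j$, which consists of the seed and $w_0,\dots,w_{t_0+j-1}$. Define $F_j(h_j)$ by integrating $\sum_{i=j}^{N-1}c(\bar z_i)$ over the later disturbances. We claim that, for every history,
$$U_j(x)\le F_j(h_j)+2R\Lambda_c\sum_{i=j}^{N-1}\lambda_i\qquad\text{for all }x\in(1-\lambda_j)\bar x_j+\lambda_j\Omega. \tag{8}$$

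This is trivial for $j=N$. Assume it for $j+1$, and abbreviate $\lambda=\lambda_j$ and $\lambda'=\lambda_{j+1}$. Given $x=(1-\lambda)\bar x_j+\lambda y$ with $y\in\Omega$, choose $u=(1-\lambda)\bar u_j$. Then
$$z=(1-\lambda)\bar z_j+\lambda(y,0)\in\mathcal Z_j,$$
because $\mathcal Z$ is convex and $\lambda=1$ during the last $L$ steps.

Fix $\theta\in\mathcal A$ and $w\in\mathcal W$. Let $d=(\theta-\theta^\star)z$ and $\bar x_{j+1}=\theta^\star\bar z_j+w$. Convexity of $D$ and (7) give
$$|d|\le D_\pi+\lambda\gamma/8\le\lambda\gamma/4\le\lambda'\gamma/2.$$
Moreover,
$$\theta z+w=(1-\lambda)\bar x_{j+1}+\lambda(Ay+w)+d=(1-\lambda')\bar x_{j+1}+\lambda'(Ay+w+e),$$
where
$$e=\frac{(\lambda'-\lambda)(\bar x_{j+1}-Ay-w)+d}{\lambda'}.$$
If $\lambda'\ne\lambda$, then $t_0+j+1<T$, so $|\bar x_{j+1}|\le R$. Also $|Ay+w|\le R$. Thus $|e|\le2Ra+\gamma/2=\gamma$, and (2) gives $Ay+w+e\in\Omega$.

The successor state therefore lies in the tube for the history $(h_j,w)$. By the induction hypothesis, $z\in\mathcal F_j$ and
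$$\sup_{\theta\in\mathcal A}\mathbb E_w\,U_{j+1}(\theta z+w)\le\mathbb E_w\,F_{j+1}(h_j,w)+2R\Lambda_c\sum_{i=j+1}^{N-1}\lambda_i.$$
Since $|z-\bar z_j|\le2R\lambda$, we also have $c(z)\le c(\bar z_j)+2R\Lambda_c\lambda$. This proves (8).

At $j=0$, the tube equals $\Omega$ for every history. Take the expectation of (8) over $h_0$ and use (7). ∎

### B. Proof of Theorem V.4

We may assume that $\Gamma_\pi<\infty$. Write $\iota=\log(T/\delta)$ and $r_k=r_{\delta/K}(V_k)$. By Proposition V.3, on every path $|z_t|\le2R_1$, $\log\det V_K\le C\iota$ and $r_k^2\le C\iota$.

The regret is at most $2\Lambda T$, so the claim is trivial when $N$ is at most a constant multiple of $\iota$. We may therefore assume that
$$2r_kR/\sqrt{c_0N}\le\gamma/8\qquad\text{for all }k. \tag{9}$$

For $1\le k<K$, let
$$G_k=\{\theta^\star\in\mathcal A_k,\ V_k\succeq c_0NI\}.$$
This event is determined at the start of block $k$. Proposition III.2 and Lemma III.3 give
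$$\mathbb P[G_k^c]\le\delta/K+C/N. \tag{10}$$

*Step 1: the robust value.* Fix a realization of the past in $G_k$. On $\mathcal Z$, the cost $c_k$ is bounded by $C$ and is $C$-Lipschitz. Since $\theta^\star\in\mathcal A_k$, we have $D(z)\le2r_k\|z\|_{V_k^{-1}}$. By (9), Lemma V.2 applies.

Put $\tau=\operatorname{tr}(V_k^{-1}\Sigma_\pi)$. Definition II.6 gives
$$D_\pi\le2r_k\Gamma_\pi\sqrt\tau,\qquad\sum_{t<T}\mathbb E\,c_k(z_t^\pi)=J_T(\pi)-\eta NT\tau,$$
where $c_k$ is held fixed in the expectation.

Average Lemma V.2 over $t_0=0,N,\dots,(K-1)N$. These windows omit fewer than $N$ steps, and $T/K\ge N$. Since $x_{kN}\in\Omega$, we obtain
$$U_0(x_{kN})\le\frac{J_T(\pi)+CN}{K}-\eta N^2\tau+Cr_k\Gamma_\pi N\sqrt\tau+C.$$
Maximizing the two middle terms over $N\sqrt\tau\ge0$ yields
$$U_0(x_{kN})\le\frac{J_T(\pi)+CN}{K}+C\Gamma_\pi^2\iota. \tag{11}$$

*Step 2: the information reward.* Let
$$H_k=\sum_{t=kN}^{(k+1)N-1}\|z_t\|^2_{V_k^{-1}}.$$
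On $G_k$, Lemma V.1 and (4) bound the conditional expected cost of block $k$ by $U_0(x_{kN})$ plus $\eta N$ times the conditional expectation of $H_k$.

On this event, we also have $H_k\le R^2/c_0$. The inequality $\det(I+M)\ge1+\operatorname{tr}M$ for $M\succeq0$ therefore gives
$$\mathbf 1_{G_k}H_k\le C\log(1+H_k)\le C(\log\det V_{k+1}-\log\det V_k).$$
Hence $\sum_k\mathbf 1_{G_k}H_k\le C\iota$ on every path.

*Step 3: summation.* Block $0$ and the steps after the last block cost at most $CN$. The cost of any block, and also $J_T(\pi)/K$, is at most $CN$ in absolute value. By (10), the events $G_k^c$ thus contribute at most $C(N+K)$ in total. Combining this with (11) and Step 2 gives
$$\sum_{t<T}\mathbb E\,\ell(z_t)\le J_T(\pi)+C(N+K)+CK\Gamma_\pi^2\iota+CN\iota.$$
The claim follows from $K\le T/N$ and $\Gamma_\pi\ge1$. ∎

### C. Proof of Theorem V.8

By Lemma V.7, $J_T^\star$ is also the infimum of $J_T$ over safe policies.

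*Part (i).* Let $\pi$ be safe and put $p=T^{-1/3}$. Define $\pi'$ by an initial coin toss: it follows the probing policy with probability $p$, and follows $\pi$ otherwise. Then $\pi'$ is safe and $J_T(\pi')\le J_T(\pi)+2\Lambda pT$. Lemma III.3 gives $\Sigma_{\pi'}\succeq2c_0pI$, so $\Gamma_{\pi'}^2\le C/p$. Apply Theorem V.4 to $\pi'$ and take the infimum over $\pi$.

*Part (ii).* Call a probability measure $\mu$ on $\mathcal Z$ *invariant* if
$$\int\phi(x)\,\mu(dz)=\iint\phi(\theta^\star z+w)\,\nu(dw)\,\mu(dz) \tag{12}$$
for all bounded continuous $\phi$. The invariant measures form a weakly compact set.

Let $\pi$ be any safe policy. Apply Lemmas V.1 and V.2 with $\mathcal A=\{\theta^\star\}$, $c=\ell$ and prediction horizon $T$. They give a feedback law that, from any state in $\Omega$, satisfies the constraints for $T$ steps at expected cost at most $J_T(\pi)+C$. Its last $L$ inputs are zero, so it ends in $\Omega$, as in Proposition V.3.

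Repeat this feedback law indefinitely, and average the laws of $z_t$ over the first $jT$ steps. For this average, the two sides of (12) differ by a telescoping sum of order $1/(jT)$. Any weak limit point $\mu$ as $j\to\infty$ is therefore invariant, and it satisfies $T\int\ell\,d\mu\le J_T(\pi)+C$.

In particular, invariant measures exist. Let $\mu_\circ$ minimize $\int\ell\,d\mu$ among them. This measure does not depend on $T$, and
$$T\int\ell\,d\mu_\circ\le J_T^\star+C. \tag{13}$$

Now draw $x_0$ from the state marginal of $\mu_\circ$, and draw each input from the conditional law $\mu_\circ(du\mid x_t)$. By (12), every $z_t$ has law $\mu_\circ$. Lemma V.7 turns this into a safe policy $\pi_\circ$ with
$$J_T(\pi_\circ)=T\int\ell\,d\mu_\circ,\qquad\Sigma_{\pi_\circ}=\Sigma_\circ:=\int zz^\top d\mu_\circ,\qquad\mathcal R_{\pi_\circ}\subseteq\operatorname{conv}\operatorname{supp}\mu_\circ.$$
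The last set lies in $R\mathbb B$ and in the range of $\Sigma_\circ$. Let $\lambda_\circ$ be the smallest positive eigenvalue of $\Sigma_\circ$. Then
$$\Gamma_{\pi_\circ}\le\Gamma_\circ:=R/\sqrt{\lambda_\circ}$$
for every $T$. Theorem V.4 and (13) complete the proof. ∎

### D. Proof of Theorem VI.1

In this proof, $c$ and $C$ are positive absolute constants. Put $\varepsilon=10^{-2}(pT)^{-1/2}$, and note that $\varepsilon\le p/100$. We compare the gains $b=1$ and $b=1-\varepsilon$, writing $\mathbb P_b$ and $\mathbb E_b$ for the corresponding laws and expectations.

*Step 1: the benchmark.* For $b=1$, let $\pi$ start at zero and apply
$$u^1=-x^1/2,\qquad u^2=-\operatorname{sign}(x^2)\,[\,|x^2|-7/2\,]_+.$$
For all disturbances in $\mathcal W=[-1,1]\times[-4,4]\times[-1,1]$, we have $|x^2|\le9/2$, $|u^2|\le1$ and $|x^2+u^2|\le7/2$. Thus $\pi$ is safe. Direct computation gives
$$J_T(\pi)\le T(1/4+p/2). \tag{14}$$

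The vector $z^\pi$ is a fixed linear image of the bounded vector $\zeta=(x^1,x^2,x^3,u^2)$. Fix $t\ge2$ and $\alpha\in\mathbb R^4$. The independent centered terms $w^1_{t-1}$ and $w^3_{t-1}$ give
$$\mathbb E\langle\alpha,\zeta_t\rangle^2\ge c(\alpha_1^2+\alpha_3^2).$$
The pair $(x^2_t,u^2_t)$ takes each of the values $(3/2,0)$ and $(9/2,-1)$ with probability at least $p/4$. Hence
$$cp(\alpha_2^2+\alpha_4^2)\le\mathbb E(\alpha_2x^2_t+\alpha_4u^2_t)^2\le2\,\mathbb E\langle\alpha,\zeta_t\rangle^2+C(\alpha_1^2+\alpha_3^2).$$
Together these give $\mathbb E[\zeta_t\zeta_t^\top]\succeq cpI$, and so $\Gamma_\pi^2\le C_0/p$.

*Step 2: a consequence of safety.* We may assume that the learning controller always respects the input bounds. Indeed, switching to zero inputs at the first time that $z_t$ would leave $\mathcal Z$ increases neither the cost nor the probability of a violation.

For $1\le t\le T-3$, we have $x_t^1\in\{\pm1\}$. For these $t$, define
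$$a_t=1+x^1_tu^1_t,\qquad g_t=-x^1_tu^2_{t+1},\qquad e_t(b)=a_t+\tfrac12-bg_t,\qquad E_t=\{x^1_tw^2_t=4\}.$$
The event $E_t$ has probability $p/2$ and is independent of $a_t$. On $E_t$, equation (6) gives
$$x^1_tx^3_{t+2}=\tfrac72+e_t(b)+x^1_tw^3_{t+1}.$$

The density $f$ is symmetric, and $\mathbb P[w^3>1-e]\ge e^3/3$ for $e\in[0,1]$. Also $e_t(b)\le9/2$. On $E_t$, the conditional probability of a violation at time $t+2$ is therefore at least $[e_t(b)]_+^3/300$.

Let $O_t$ be the event that no violation occurs up to time $t+1$. Summing over the time of the first violation gives, for both gains,
$$\sum_t\mathbb E_b\big[\mathbf 1_{E_t\cap O_t}[e_t(b)]_+^3\big]\le300/T. \tag{15}$$
Apply Hölder's inequality on the events $O_t$, and use $\mathbb P_1[O_t^c]\le1/T$ on their complements. This yields
$$\Xi:=\frac2p\sum_t\mathbb E_1\big[\mathbf 1_{E_t}[e_t(1)]_+\big]\le C(T/p)^{1/3}+\frac9p\le C(T/p)^{1/3}. \tag{16}$$

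*Step 3: a consequence of small regret.* Define the slack
$$d_t=\mathbf 1_{E_t}\big(1-g_t+[-e_t(1)]_+\big)\ge0,\qquad\bar d=\sum_t\mathbb E_1d_t.$$
We have
$$|u^1_t|^2=(1-a_t)^2\ge\tfrac14+(\tfrac12-a_t),\qquad\mathbf 1_{E_t}(\tfrac12-a_t)=d_t-\mathbf 1_{E_t}[e_t(1)]_+.$$
Independence of $E_t$ and $a_t$ then gives
$$\sum_{t<T}\mathbb E_1|u^1_t|^2\ge\frac{T-3}4+\frac{2\bar d}p-\Xi. \tag{17}$$
Similarly, $|u^2_{t+1}|^2\ge\mathbf 1_{E_t}(2g_t-1)\ge\mathbf 1_{E_t}-2d_t$. Thus the energy $\mathcal E=\sum_{t<T}|u^2_t|^2$ satisfies $\mathbb E_1\mathcal E\ge(T-3)p/2-2\bar d$.

Write $\Delta=\operatorname{Reg}_T(\pi)$. Combining these bounds with (14) and $p\le\frac12$ gives
$$\bar d/p\le\Delta+\Xi+2,\qquad\mathbb E_1\mathcal E\le pT/2+\Delta+\Xi+1.$$

Suppose, for a contradiction, that $\Delta<10^{-5}\sqrt{T/p}=\varepsilon T/1000$. For $T_0$ large, (16) gives $\Xi+2\le\varepsilon T/1000$. Hence
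$$\bar d\le\varepsilon pT/500,\qquad\mathbb E_1\mathcal E\le pT.$$

By Markov's and Chebyshev's inequalities, each of the following has $\mathbb P_1$-probability at least $0.95$ when $T_0$ is large:

- at least $pT/3$ of the independent events $E_t$ occur;
- at most $pT/12$ indices satisfy $d_t>\varepsilon/2$;
- $\mathcal E\le20pT$.

Call $t$ *exposed* if $E_t$ occurs and $d_t\le\varepsilon/2$. Let $G$ be the event that $\mathcal E\le20pT$ and at least $pT/4$ indices are exposed. Then $\mathbb P_1[G]\ge0.85$.

*Step 4: change of measure.* Regard $G$ as a set of seeds and state sequences. Truncate the controller by setting $u^2=0$ as soon as its energy would exceed $20pT$. The two controllers agree on $G$, so truncation does not change the probability of $G$ under either gain.

The function $\sqrt f$, extended by zero, is absolutely continuous and satisfies $\int|(\sqrt f)'|^2=\pi^2/4$. Therefore
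$$q(h):=\int\sqrt{f(w)f(w-h)}\,dw\ge1-2h^2.$$

Consider the Hellinger affinity of the two truncated trajectory laws. At each step, divide the geometric mean of the two transition densities by $q(\varepsilon u_t^2)$. This defines a probability law, under which the affinity is the expectation of $\prod_tq(\varepsilon u^2_t)$. On every path, this product is at least $1-40\varepsilon^2pT=0.996$.

The total variation distance is thus at most $\sqrt{2\cdot0.004}<0.1$. It follows that $\mathbb P_{1-\varepsilon}[G]\ge0.75$.

*Step 5: contradiction.* At every exposed index,
$$e_t(1-\varepsilon)=e_t(1)+\varepsilon-\varepsilon(1-g_t)\ge\varepsilon-d_t\ge\varepsilon/2.$$
Restrict (15), with $b=1-\varepsilon$, to the paths in $G$ on which no violation occurs. This gives
$$\frac{300}T\ge\Big(\frac\varepsilon2\Big)^3\,\frac{pT}4\,\Big(0.75-\frac1T\Big)\ge c\,\varepsilon\ge\frac c{\sqrt T}.$$
This is false for $T\ge T_0$, once $T_0$ is large enough. ∎
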